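\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Products of ideals of bounded type]{The type of a product of ideals need not grow with the height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular local ring containing a field has, in every possible height, a product of two proper ideals
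that defines a Cohen--Macaulay ring of type at most $68$. This gives a negative answer to Huneke's question of
whether the type is at least the height. We also extend his theorem that type one is impossible in height at least
two to ramified regular local rings, provided the quotient contains a field or is flat over $\mathbb Z$.
\end{abstract}


\maketitle

This note settles the question with which Huneke ends \cite{Hu}: if $J$ and $K$ are proper ideals of a
regular local ring $S$ and $S/JK$ is Cohen--Macaulay, must the type of $S/JK$ be at least the height $c$ of $JK$?
Responding to a question of Eisenbud and Herzog, he proved that $S/JK$ is not Gorenstein if $c\geq 2$ and $S$ is
unramified \cite[Theorem 2]{Hu}. (Rings containing a field count as unramified.) We show that his lower bound of two
is optimal up to an absolute constant: in every height there are products of type at most $68$
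(Theorem \ref{main}). So the answer is no for every $c\geq 69$, and there is no lower bound for the type that tends
to infinity with $c$.

The earlier results known to us all point the other way. Asgharzadeh \cite{As} verified the proposed bound in several
cases, including powers of radical ideals and quotients of minimal multiplicity, and treated height two with no
assumption on ramification. Limbu and Vraciu \cite{LV} proved that products define Golod rings when $\dim S=3$. For
graded ideals in a polynomial ring, Miyashita \cite[Theorem 2.1]{Mi} weakened the Gorenstein hypothesis in Huneke's
theorem to $(S_2)$ and generically Gorenstein.

Before constructing the examples we extend the lower bound to many quotients of ramified rings. The first half of the
proof is Miyashita's localization argument. The new point is the change of ambient ring in the second half.

\begin{thm}\label{lower}
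Let $S$ be any regular local ring, and let $I$ be an ideal of height at least two such that $S/I$ satisfies $(S_2)$.
Suppose that for each minimal prime $\p$ of $I$ the ring $(S/I)_\p$ is Gorenstein, and that either $(S/I)_\p$
contains a field or $S_\p$ is unramified. Then $I$ is not a product of two proper ideals. In particular this
conclusion holds if $S/I$ is a Gorenstein ring that contains a field or is flat over $\mathbb Z$.
\end{thm}

\begin{proof}
Suppose that $I=JK$ with $J,K$ proper, and localize at a minimal prime of $J+K$. We claim that $S/I$ is now Artinian.
If not, it has positive depth, so its finite length submodule $(J\cap K)/JK=\Tor_1^S(S/J,S/K)$ is zero. Over any regular
local ring the vanishing of $\Tor_1$ implies that of all higher Tors \cite[Corollary 1]{L}. Hence
$\pd S/J+\pd S/K=\pd S/(J+K)=\dim S$. It follows that $\depth S/J=\pd S/K\geq 2$, and likewise $\depth S/K\geq 2$.
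The exact sequence
$$0\to S/I\to S/J\oplus S/K\to S/(J+K)\to 0$$
then gives $\depth S/I=1$, although $\dim S/I\geq 2$. This contradicts $(S_2)$.

So we have localized at a minimal prime of $I$, the ring $S/I$ is Artinian Gorenstein, and $c=\dim S\geq 2$. By
Huneke's theorem $S$ is ramified, say of residue characteristic $p$. Therefore $S/I$ contains a field, that is,
$p\in I$. Complete, and write $S=S'/(g)$, where $S'=W[[X_1,\dots,X_c]]$ and $W$ is a Cohen ring with residue field $k$.
Let $I',J',K'$ be the preimages of $I,J,K$, so that $I'=J'K'+(g)$. Write $p=h+ag$ with $h\in J'K'$. Since
$h\in\m_{S'}^2$ and $p\notin\m_{S'}^2$, the element $a$ is a unit. Thus $I'=J'K'+(p)$, and $S/I$ is the quotient of
$k[[X_1,\dots,X_c]]$ by a product of two proper ideals. This contradicts Huneke's theorem.

For the last assertion, note that if $S/I$ is flat over $\mathbb Z$, then its localizations at minimal primes
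contain $\mathbb Q$.
\end{proof}

From now on $k$ is an arbitrary field. For a module $M$ of finite length over a local ring, $r(M)$ denotes the
dimension of its socle. We use two standard facts. If $0\to M'\to M\to M''$ is exact, then $r(M)\leq r(M')+r(M'')$.
Base change along a flat local map with Gorenstein closed fiber preserves the Cohen--Macaulay property and the
type \cite[1.2.16 and 2.1.7]{BH}.

The type of our products will be bounded by means of the exact sequence
\begin{equation}\label{basic}
0\to \Tor_1^S(S/J,S/K)\to S/JK\to S/J\oplus S/K.
\end{equation}
Serre's reduction to the diagonal expresses the left-hand term as the first Koszul homology of an Artinian algebra.
Zhang \cite{Z} used this to study its number of generators, whereas we need to control its socle. In Lemma \ref{koszul}
we construct algebras whose first Koszul homology on arbitrarily many elements has a small socle. In Proposition
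\ref{algebra} we make their type small as well, by a square-zero extension. The cost of that extension is bounded
because of the following lemma.

\begin{lem}\label{betti}
Let $T=k[[t_1,\dots,t_4]]$. For every integer $s$ there is an $\m_T$-primary ideal $\fh$, generated by at most $20$
elements, such that $r(T/\fh)\leq 2$ and $\dim_k\Ext^1_T(k,T/\fh)\geq s$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of vectors $a=(a_0,\dots,a_4)$ of Betti numbers of nonzero $T$-modules of finite length.
We first show that $\mathcal B$ is closed under three operations.
\begin{enumerate}
\item[(i)] If $a\in\mathcal B$, then $(a_4,\dots,a_0)\in\mathcal B$.
\item[(ii)] If $a\in\mathcal B$ and $a_0=1$, then $a^+=(a_1,a_2+4,a_3+6,a_4+4,1)\in\mathcal B$.
\item[(iii)] If $a,b\in\mathcal B$ and $a_0\leq b_1$, then $a*b=a+b-(a_0,a_0,0,0,0)\in\mathcal B$.
\end{enumerate}
For (i), dualize a minimal resolution. For the other two, let $M$ have Betti numbers $a$ and minimal resolution $G$,
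and put $\ft=(t_1^d,\dots,t_4^d)$. By the Artin--Rees lemma we can choose $d$ so large that $\ft M=0$ and
$\ft G_{i-1}\cap\partial G_i\subseteq\m_T\partial G_i$ for all $i\geq 1$. Suppose that the differentials in the minimal
resolution $G'$ of a module $X$ have entries in $\ft$. Then every map $X\to M$ induces zero on $\Tor_i^T(-,k)$ for
$i\geq 1$. Indeed, a lifting $f:G'\to G$ satisfies
$\partial f(G'_i)=f(\partial G'_i)\subseteq\m_T\partial G_i$, so that
$f(G'_i)\subseteq\m_TG_i+\ker\partial\subseteq\m_TG_i$.

If $a_0=1$, apply this to a surjection $T/\ft\to M$. By the long exact sequence of Tor, the kernel has Betti numbers
$a^+$. This proves (ii), which is a form of linkage. For (iii), take a module with Betti numbers $b$ and extend scalars
along the flat map $t_i\mapsto t_i^d$. The result is a finite length module $T^{b_0}/X$ with the same Betti numbers,
whose minimal resolution has entries in $\ft$. As $X/\ft X$ is free of rank $b_1$ over $T/\ft$, there is a surjection
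$X\to M$. If $X'$ is its kernel, the long exact sequence shows that $T^{b_0}/X'$ has Betti numbers $a*b$.

Now $\mathcal B$ contains $\kappa=(1,4,6,4,1)$, and hence $\kappa^+=(4,10,10,5,1)$. It also contains $(1,9,16,9,1)$,
which comes from the Gorenstein ring $T/(t_it_j,\ t_i^2-t_j^2: i\neq j)$ defined by nine quadrics. Hence it
contains $b=(9,20,15,5,1)$. Let $a\in\mathcal B$ satisfy
\begin{equation}\label{small}
a_0=1,\qquad a_1\leq 20,\qquad a_4\leq 2.
\end{equation}
Then $\mathcal B$ contains
$$((a^+*b)*\kappa^+)*\kappa=(1,\ a_2-a_1+25,\ a_3+37,\ a_4+18,\ 4).$$
Reversing this vector and applying $*\,\kappa$ once more gives
$$(1,\ a_4+18,\ a_3+43,\ a_2-a_1+29,\ 2)\in\mathcal B.$$
The new vector again satisfies \eqref{small}, and $a_2+a_3$ has increased by at least $52$. Start with $a=\kappa$
and iterate. Since $a_2-a_3=a_1-a_4-1$ stays bounded, $a_3$ tends to infinity. Finally, if $T/\fh$ has Betti numbers
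$a$, then self-duality of the Koszul complex gives $a_4=r(T/\fh)$ and $a_3=\dim_k\Ext^1_T(k,T/\fh)$.
\end{proof}

Fix $n\geq 5$ and let
$$C=k[z_1,\dots,z_n]/(z_iz_j,\ z_i^2-z_j^2: i\neq j).$$
This is a Gorenstein ring with $\m_C^3=0$ and basis $1,z_1,\dots,z_n,\sigma$, where $\sigma=z_i^2$. Let
$Q=k[[w_1,\dots,w_n]]$, with maximal ideal $\n$. Four of the variables play a special role, and we write
$$x=w_1,\qquad u=w_2,\qquad v=w_3,\qquad y=w_n.$$
Put $B=C\otimes_kQ=Q\oplus F$, where $F=\m_CB$ is the free $Q$-module on $z_1,\dots,z_n,\sigma$. Consider the
$\n$-primary ideal
$$\q=(x,y)+(u,v)^3+(uw_i,\ w_i^2: 4\leq i<n).$$
It contains the system of parameters given by $q_1=x$, $q_n=y$, and $q_i=w_i^5$ for $1<i<n$. Let $N$ be the
$Q$-submodule of $F$ generated by $\q\sigma$ and the elements
\begin{gather*}
\alpha_i=w_i\sigma-uv^2z_i,\qquad \beta_i=u^2vz_i,\qquad \gamma_i=(uw_i-u^3)z_i\qquad(4\leq i<n),\\
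\rho_l=\sum_{i+j=l}q_iz_j\qquad(2\leq l\leq 2n).
\end{gather*}
In each of them the coefficients of the $z_j$ lie in $\q$, so $FN\subseteq\q\sigma$.

The module $F/N$ has finite length. To see this, note that the coefficients of the $\rho_l$ form the matrix of
multiplication by $\sum q_it^i$ on the span of $t,\dots,t^n$. Over the residue field of a nonmaximal prime of $Q$ this
polynomial is nonzero, so the matrix has rank $n$. At such a prime $\q$ is also the unit ideal.

Fix $d\geq 3$ with $\n^dF\subseteq N$. For an integer $D>d$, to be chosen later, set
$$\fw=(w_1^D,\dots,w_n^D),\qquad \delta_j=w_j^D-v^3z_j\quad(1\leq j\leq n),\qquad \fa=N+\sum_jQ\delta_j.$$
Then
\begin{equation}\label{incl}
F\fa\subseteq\q\sigma+\fw F\subseteq N\qquad\text{and}\qquad F\cap\sum_jQ\delta_j\subseteq\fw F.
\end{equation}
The first statement is immediate. For the second, if $\sum c_j\delta_j\in F$ then $\sum c_jw_j^D=0$, which forces
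$c_j\in\fw$ for all $j$. It follows from \eqref{incl} that $\fa$ is an ideal of $B$ and that $\fa\cap F=N$. Also
$\fa\subseteq\n B$ and $B/(\fa+F)=Q/\fw$, so $B/\fa$ is Artinian. Its first Koszul homology on $w_1,\dots,w_n$ is the
$C$-module $\Tor_1^B(B/\fa,B/\n B)=\fa/\n\fa$.

\begin{lem}\label{koszul}
The $C$-module $\fa/\n\fa$ embeds in $C^6$. The $Q$-module $(N+Q\sigma)/N$ has socle of dimension at most $3$.
\end{lem}

\begin{proof}
The construction rests on the identities
$$uw_i\sigma=u\alpha_i+v\beta_i,\qquad w_i^2\sigma=w_i\alpha_i+v^2\gamma_i+uv\beta_i\qquad(4\leq i<n).$$
They show that $\fa/\n\fa$ is spanned over $k$ by the classes of the $\alpha_i,\beta_i,\gamma_i,\delta_j,\rho_l$
and of the six elements $\tau\sigma$ with $\tau\in\{x,y,u^3,u^2v,uv^2,v^3\}$.

Let $\q_0=(x,y)+(u,v)^3\subseteq k[[x,y,u,v]]$. The six monomials $\tau$ are a basis of $V=\q_0/(x,y,u,v)\q_0$.
Setting $w_4=\dots=w_{n-1}=0$ carries $\fa$ into $C\otimes_k\q_0$, and so induces a $C$-linear map
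$\fa/\n\fa\to C\otimes_kV\cong C^6$. On our spanning set it is given by
\begin{align*}
\alpha_i&\mapsto -z_i\otimes uv^2, & \beta_i&\mapsto z_i\otimes u^2v,\\
\gamma_i&\mapsto -z_i\otimes u^3, & \delta_j&\mapsto -z_j\otimes v^3,\\
\rho_l&\mapsto z_{l-1}\otimes x+z_{l-n}\otimes y, & \tau\sigma&\mapsto\sigma\otimes\tau,
\end{align*}
where $z_j=0$ unless $1\leq j\leq n$. These images are nonzero, and no basis vector of $C\otimes_kV$ occurs in two
of them. They are therefore linearly independent, and the map is injective.

For the second statement, define a $Q$-linear map
$$F\to Q/(x,y,u^2,v^5,w_4^2,\dots,w_{n-1}^2)$$
by sending $\sigma$ to $uv^2$, sending $z_i$ to $w_i$ for $4\leq i<n$, and sending the other $z_j$ to zero. It kills
every generator of $N$. Computing the annihilator of $uv^2$ in the target, we obtain
$$\q\ \subseteq\ (N:_Q\sigma)\ \subseteq\ (x,y,u,v^3,w_4^2,\dots,w_{n-1}^2)=\q+(u).$$
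Thus $(N+Q\sigma)/N$ maps onto the complete intersection $Q/(\q+(u))$, with kernel generated by $u\sigma$. The kernel is
a quotient of $Q/(\q:u)=k[u,v]/(u,v)^2$, so its socle has dimension at most $2$.
\end{proof}

\begin{prop}\label{algebra}
There is an Artinian ring $A=C[[w_1,\dots,w_{n+1}]]/\fb$, with $\fb\subseteq(w_1,\dots,w_{n+1})$, such that
$$r(A)\leq 6\qquad\text{and}\qquad r(H_1(w_1,\dots,w_{n+1};A))\leq 28.$$
\end{prop}

\begin{proof}
Let $L=F/(N+Q\sigma)$ and $s=r(L)$. Neither depends on $D$. Take $\fh\subseteq T$ as in Lemma \ref{betti} for this $s$,
and set $M=T/\fh$. If $E$ is the injective hull of $M$, the socle of $E/M$ is $\Ext^1_T(k,M)$. So there is a module
$M'$ with $M\subseteq M'\subseteq E$ and $M'/M\cong k^s$, and $r(M')=r(M)\leq 2$. Choose $e\geq 2$ with
$\m_T^eM'=0$, and let $D=de$.

Make $Q'=Q/(w_4^D,\dots,w_{n-1}^D)$ a $T$-algebra by sending $t_1,\dots,t_4$ to $x^d,y^d,u^d,v^d$. It is finite
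and free over $T$, and its closed fiber $\Lambda$ is a complete intersection. The $Q$-modules
$$U=M\otimes_TQ'\ \subseteq\ U'=M'\otimes_TQ'$$
satisfy $\fw U'=0$, $r(U')\leq 2$, and $U'/U\cong\Lambda^s$. Since $\n^dL=0$, the module $L$ is a $\Lambda$-module, and
its injective hull over $\Lambda$ is $\Lambda^s$. Lift the composite $F\to L\hookrightarrow U'/U$ to a $Q$-linear map
$\phi:F\to U'$ with $\phi(\sigma)=0$. Then
$$\phi^{-1}(U)=N+Q\sigma.$$

Regard $U$ as a $B$-module through $B\to B/(\fa+F)=Q/\fw$. As $\phi$ kills $Q\sigma+\fw F$, it follows from
\eqref{incl} that there is a well-defined $Q$-linear map $\psi:\fa\to U$ which agrees with $\phi$ on $N$ and kills
every $\delta_j$, and that $\psi(F\fa)=0$. Thus $\psi$ is $B$-linear. Since $\fa U=0$, the pairs $(f,-\psi(f))$ form an
ideal in the idealization $B\ltimes U$. Define
$$A=(B\ltimes U)/\{(f,-\psi(f)):f\in\fa\}.$$
Then $U$ is a square-zero ideal of $A$ and $A/U=B/\fa$.

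We first bound the socle of $A$ as a $Q$-module, which contains its socle as a ring. Let $A_1$ be the image of
$F\oplus U$ in $A$. Then $A/A_1=Q/\fw$ has a simple socle. Because $\fa\cap F=N$,
$$A_1=(F\oplus U)/\{(f,-\phi(f)):f\in N\}.$$
The map $A_1\to U'$ given by $(f,\xi)\mapsto\phi(f)+\xi$ has kernel isomorphic to
$\phi^{-1}(U)/N=(N+Q\sigma)/N$. By Lemma \ref{koszul}, $r(A)\leq 1+2+3=6$.

Next write $\ell=w_{n+1}$, and present $A$ as $B[[\ell]]/\fb$ by sending $\ell$ to the generator of the cyclic
module $U$. Setting $\ell=0$ maps $\fb$ onto $\fa$. In particular $\fb\subseteq\n'$, where
$\n'=(w_1,\dots,w_n,\ell)B[[\ell]]$, and the Koszul homology in question is $\fb/\n'\fb$. The kernel of $\fb\to\fa$
is $\ell$ times the annihilator of $U$, namely
$$\ell\cdot(\m_C,\ \ell,\ h_1,\dots,h_{20},\ w_4^D,\dots,w_{n-1}^D),$$
where the $h_i\in\n$ are obtained from generators of $\fh$ by substituting $x^d,y^d,u^d,v^d$. Its image $Z$ in
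$\fb/\n'\fb$ fits in an exact sequence of $C$-modules
$$0\to Z\to\fb/\n'\fb\to\fa/\n\fa\to 0.$$
Since $\delta_j$ and $z_j\ell$ lie in $\fb$, we have
$$w_j^D\ell=\ell\delta_j+v^3(z_j\ell)\in\n'\fb.$$
The classes of the $21$ elements $\ell^2,h_1\ell,\dots,h_{20}\ell$ are killed by $\m_C$, because $\m_C\ell\subseteq\fb$.
The classes of the elements of $\m_C\ell$ form a submodule isomorphic to $\m_C$, because
$\n'\fb\subseteq(\n')^2$. So $Z$ is an extension of a vector space of dimension at most $21$ by $\m_C$, and
$r(Z)\leq 22$. Lemma \ref{koszul} now gives $r(\fb/\n'\fb)\leq 22+6=28$.
\end{proof}

We can now prove the main result. It uses two of these algebras, with the variables $z$ of each one supplying the
variables $w$ of the other.

\begin{thm}\label{main}
Let $S$ be a regular local ring containing a field, and let $1\leq c\leq\dim S$. There are proper ideals $J$ and $K$
of height $c$ such that $S/JK$ is Cohen--Macaulay of type at most $68$.
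\end{thm}

\begin{proof}
Let $k$ be a subfield of $S$. Part of a regular system of parameters defines a flat local map
$k[X_1,\dots,X_c]_{(X)}\to S$ with regular closed fiber. It therefore suffices to take for $S$ a polynomial ring in
$c$ variables over $k$, and to find $J$ and $K$ primary to the ideal of the variables with $r(S/JK)\leq 68$. If
$c\leq 11$, let $J$ and $K$ both be the ideal of the variables. The type is then $c$.

Otherwise write $c=m+m'$ with $m,m'\geq 6$ and $|m-m'|\leq 1$. Let $C$, $A$, $w_1,\dots,w_m$ be given by
Proposition \ref{algebra} with $n=m-1$, and let $C'$, $A'$, $w'_1,\dots,w'_{m'}$ be given by it with $n=m'-1$. Put
\begin{align*}
P&=k[X_1,\dots,X_{m'}], & P_0&=k[X_1^3,\dots,X_{m'}^3],\\
P'&=k[Y_1,\dots,Y_m], & P_0'&=k[Y_1^3,\dots,Y_m^3],
\end{align*}
and $S=P\otimes P'$, where unmarked tensor products are over $k$. Since $m-1\leq m'$ and $m'-1\leq m$, there are
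surjections $P\to C$ and $P'\to C'$ taking the variables into the maximal ideals. Extend them to surjections
$$P\otimes P_0'\to A,\quad Y_i^3\mapsto w_i,\qquad\qquad P_0\otimes P'\to A',\quad X_i^3\mapsto w_i'.$$
Let $J$ and $K$ be the ideals of $S$ generated by the two kernels. The ring $S$ is finite and free over both
$P\otimes P_0'$ and $P_0\otimes P'$, and the fibers over the origin are local complete intersections. Hence $J$ and $K$
are primary to the ideal of the variables, and
$$r(S/J)=r(A)\leq 6,\qquad r(S/K)=r(A')\leq 6.$$

Set $S_0=P_0\otimes P_0'$. We have $S/J=A\otimes_{P\otimes P_0'}S$ and $S/K=(P\otimes P_0')\otimes_{S_0}A'$.
Flat base change, applied twice, gives
$$\Tor_1^S(S/J,S/K)\cong\Tor_1^{P\otimes P_0'}(A,S/K)\cong\Tor_1^{S_0}(A,A').$$
These isomorphisms are natural in the modules $A$ and $A'$, so they respect the actions of $P$ and $P'$. By reduction to the
diagonal, the last module is the first Koszul homology of $A\otimes A'$ on the elements $f\otimes 1-1\otimes f$, where
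$f$ runs through the $X_i^3$ and the $Y_i^3$. Now $X_i^3$ acts as zero on $A$, since $\m_C^3=0$, and likewise $Y_i^3$
acts as zero on $A'$. Up to sign, then, these elements are the $1\otimes w_i'$ and the $w_i\otimes 1$. As
$H_0(w;A)=C$ and $H_0(w';A')=C'$, the K\"unneth formula yields
$$\Tor_1^S(S/J,S/K)\cong\bigl(H_1(w;A)\otimes C'\bigr)\oplus\bigl(C\otimes H_1(w';A')\bigr),$$
with $S$ acting through $S\to C\otimes C'$. The socle of each summand is the tensor product of the socles of its
factors. Since $C$ and $C'$ are Gorenstein, each has dimension at most $28$. From \eqref{basic} we conclude that
$r(S/JK)\leq 28+28+6+6=68$.
\end{proof}

Two problems are left open. Theorem \ref{lower} does not finish the question of Eisenbud and Herzog. Its proof reduces
that question to the case in which $S$ is ramified, $S/I$ is Artinian, and the residue characteristic is nonzero in
$S/I$. Also, we have no reason to think that $68$ is the best constant in Theorem \ref{main}. If $t(c)$ denotes the least
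type of an Artinian quotient of $k[[X_1,\dots,X_c]]$ by a product of two proper ideals, we now know that
$2\leq t(c)\leq\min(c,68)$ for $c\geq 2$.

\medskip

Question: \textit{Is $t(c)=2$ for all large $c$}?

\medskip

Monomial ideals cannot help here, because Artinian monomial products do satisfy Huneke's proposed bound. If $X_i^{a_i}$
and $X_i^{b_i}$ are the least powers of $X_i$ in the monomial ideals $J$ and $K$, then none of the $c$ monomials
$X_i^{a_i+b_i-1}$ lies in $JK$, while the product of any two of them does. They therefore divide $c$ distinct
monomials in the socle of $S/JK$.

\end{document}
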